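# Algebraic Bergman kernels in dimension two: the pseudoconvex classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smoothly bounded pseudoconvex domain in ℂ² has algebraic Bergman kernel if and only if it is algebraically biholomorphic to an egg domain $|z_1|^2+|z_2|^{2m}<1$, with $m$ a positive integer. On normal algebraic surfaces one obtains exactly the quotients of eggs by finite unitary groups acting freely on the boundary. For finite type domains in normal Stein surfaces, algebraicity in one interior chart already forces this conclusion.

## 1. Results

For an integer $m\ge1$ let
$$E_m=\{|z_1|^2+|z_2|^{2m}<1\}\subset\mathbb C^2 .$$
Thus $E_1=\mathbb B^2$. An *egg quotient* is a space $E_m/\Lambda$, where $\Lambda\subset U(2)$ is a finite group that preserves $E_m$ and acts freely on $\partial E_m$.

Throughout, $G$ is a relatively compact domain in a normal Stein surface. Its boundary $M$ lies in the regular locus and is $C^\infty$ and pseudoconvex. We write $K$ for the Bergman kernel form of $\operatorname{Reg}G$.

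We say that $K$ is *algebraic in a chart* $t$ if its coefficient is an algebraic function of $(t,\bar t')$. By polarization, this is equivalent to real algebraicity on the diagonal. On an affine variety, "algebraic" refers to the charts given by linear projections, as in [EXX1].

### Previously known results

* Ebenfelt, Xiao and Xu [EXX1] proved that a **strongly** pseudoconvex $G$ in an affine surface has algebraic Bergman kernel exactly when it is, algebraically, a quotient $\mathbb B^2/\Lambda$. They also showed that this fails in dimension three.
* Every $E_m$ has algebraic Bergman kernel, by the explicit formula in [DA].
* For pseudoconvex $G\subset\mathbb C^2$ with kernel of algebraic degree $d$, the boundary is real algebraic of type at most $2d$ [EXX2]. In particular, a rational kernel characterizes the ball.
* Ebenfelt, Ganguly and Xiao [EGX] extended this bound to finite type domains in Stein surfaces. They characterized ball quotients by rationality of $K$ in a chart at every boundary point.

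So, without strong pseudoconvexity, these results identify the domain only when the kernel is rational. We classify the domains in all degrees.

### New results

**Theorem 1.** *Let $V\subset\mathbb C^N$ be a two-dimensional algebraic variety, and let $G\Subset V$ be a domain with smooth pseudoconvex boundary. Assume that $V$ is smooth along $\overline G$, except for finitely many isolated normal singularities inside $G$. Then $K$ is algebraic if and only if there is an algebraic branched covering $E_m\to G$ realizing $G$ as an egg quotient $E_m/\Lambda$.*

If $M$ is strongly pseudoconvex, the proof gives $m=1$. This is the main theorem of [EXX1].

**Corollary 2.** *A smoothly bounded pseudoconvex domain in $\mathbb C^2$ has algebraic Bergman kernel if and only if it is biholomorphic to some $E_m$ by an algebraic map.*

Both statements follow from an intrinsic one.

**Theorem 3.** *Suppose that $M$ has finite type. Then $K$ is algebraic in some holomorphic chart, on some nonempty open subset of $\operatorname{Reg}G$, if and only if $G$ is biholomorphic to an egg quotient.*

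The question raised in [EXX1] for smooth domains in $\mathbb C^n$, $n\geq3$, is not addressed here.

### Method

The logarithmic term used in [EXX1] only shows that $M$ is spherical at its strongly pseudoconvex points. In Section 3 we deduce that $G$ is a quotient of a branched cover of the ball. There are many such covers. For example, for small $\varepsilon\neq0$ the domain
$$|z_1|^2+|z_2^2+\varepsilon z_1^2|^2<1$$
has smooth algebraic boundary that is spherical off a single circle.

Two further arguments exclude all covers except the eggs. In Sections 4 and 5 we expand the kernel to all orders at a boundary branch point. Unless the branch curve is a line, the expansion contains a transcendental hypergeometric series. In Section 6 a Galois argument shows that the cover is cyclic and is branched along that line only.

## 2. Tools

We use the following known facts.

**(A) Stein theory.** The domain $G$ is Stein [AN]. Hence $M$ is connected, and holomorphic functions on an inner collar of $M$ extend to $G$ by Hartogs' theorem.

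**(B) Regularity.** Assume that $M$ has finite type. We regard forms as living on a resolution of singularities, which does not change the Bergman space. In a chart we identify a $(2,0)$-form with its coefficient, and we normalize the inner product to be $\int f\bar g\,dV$.

By Kohn's subelliptic estimate [Ko] (see also [EGX, §2]), the Bergman projection satisfies
$$P\phi=\phi-S\bar\partial\phi\qquad(\phi\in\operatorname{Dom}\bar\partial),$$
where $S=\bar\partial^*N$ is continuous in the $C^\infty(\overline G)$ topology.

Let $\mathcal A$ be the space of holomorphic $2$-forms that are smooth on $\overline G$. For $y$ in a chart, let $K_y$ represent evaluation at $y$. It is the projection of a radial bump function centred at $y$. Hence $K_y\in\mathcal A$ depends antiholomorphically on $y$, and for $y$ near $M$,
$$\|K_y\|_{C^s(\overline G)}\le C_s\operatorname{dist}(y,M)^{-N_s}.\tag{2.1}$$

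**(C) Bell–Ligocka coordinates [BL].** A *boundary chart* at $x_0\in M$ is a smooth map from a neighbourhood of $x_0$ in $\overline G$ to $\mathbb C^2$, holomorphic inside and with nonzero Jacobian. In the finite type case, for every nonempty open $U\subset\operatorname{Reg}G$ there are $y_0,y_1,y_2\in U$ such that $(K_{y_1}/K_{y_0},K_{y_2}/K_{y_0})$ is a boundary chart at $x_0$.

The usual proof applies here. A linear functional of the $1$-jet at $x_0$ that kills $K_y$ for $y\in U$ kills every $K_y$. It therefore kills $P\phi$ whenever $\phi$ vanishes to high order on $M$. By Bell's lemma, whose proof is a local integration by parts, every element of $\mathcal A$ has this form. Since the ambient space is Stein, $\mathcal A$ realizes all holomorphic $1$-jets at $x_0$. So the jets of the $K_y$, $y\in U$, span.

**(D) The logarithmic term.** By localization [EGX, Theorem 2], Fefferman's expansion $\phi\rho^{-3}+\psi\log\rho$ of the diagonal kernel holds near each strongly pseudoconvex point of a finite type boundary. Here $\rho$ is a defining function and $\phi\ne0$ on $M$. If $K$ is algebraic in a boundary chart there, then $\psi$ vanishes to infinite order on $M$ [EXX1, §5, Step 2]. By the theorem of Burns and Graham [Gr], $M$ is then spherical near that point.

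**(E) Maps of hypersurfaces in $\mathbb C^2$.**

* A local biholomorphism between Levi nondegenerate real algebraic hypersurfaces is algebraic [We].
* A local biholomorphism between pieces of $S^3$ is the restriction of an automorphism of the ball (Poincaré–Alexander).
* A holomorphic germ sending a connected, essentially finite, real analytic hypersurface into $S^3$ continues holomorphically along every path in that hypersurface [Sh]. In $\mathbb C^2$, finite type implies essential finiteness.

**(F) Algebraic functions.** Derivatives, restrictions to affine subspaces, compositions and local inverses of holomorphic algebraic maps are algebraic. Algebraic formal power series converge.

If a formal series $\sum_{r\geq 0} A_r(\eta)w^r$ is algebraic over $\mathbb C(\eta,w)$, then each $A_r$ is algebraic over $\mathbb C(\eta)$. To see this, divide its equation by the largest possible power of $w$ and set $w=0$. Then subtract $A_0$, divide by $w$, and repeat.

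**Lemma 2.1.** *Let $h$ be holomorphic and algebraic on one side of a smooth real hypersurface through $0\in\mathbb C^n$. If $h$ is smooth up to the hypersurface, then it extends holomorphically across $0$.*

*Proof.* The Taylor series of $h$ at $0$ is holomorphic and algebraic, so it converges to some $h_1$. The difference $h-h_1$ is algebraic and flat at $0$. If it were nonzero, it would satisfy an equation $Q(x,h-h_1)=0$ with $Q(x,0)\not\equiv0$. The polynomial $Q(x,0)$ would then be flat at $0$, which is impossible. ∎

## 3. Reduction to a branched cover of the ball

In Sections 3–6 we assume that $M$ has finite type and that $K$ is algebraic in a chart on a connected open set $U$.

### Algebraic boundary charts

Let $\mathbb F$ be the field of meromorphic functions on $G$ generated by the ratios $K_y/K_{y'}$ with $y,y'\in U$. Its elements are algebraic in the given chart. By (C), its transcendence degree is exactly two.

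Call a boundary chart *algebraic* if its components are algebraic over $\mathbb F$. By (C), such charts exist at every point of $M$.

The kernel is algebraic in each of these charts. Indeed, if the components of $t$ lie in $\mathbb F$, the coefficient of $K$ with respect to $t$ is globally meromorphic. It satisfies a polynomial equation over $\mathbb C(t,\bar t')$ on $U\times U$, and hence everywhere. All other algebraic charts differ from these by algebraic transition maps. By Lemma 2.1, the transition maps extend holomorphically across the boundary.

We now argue as in [EXX1, Proposition 5.1]. Strongly pseudoconvex points are dense in $M$, and the diagonal kernel tends to infinity at them. So the leading coefficient of its polynomial equation vanishes on $M$. By Malgrange's theorem, a smooth hypersurface contained in the zero set of a nonzero polynomial is real analytic. Thus $M$ is real analytic and real algebraic in every algebraic boundary chart.

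From now on, holomorphic extension across $M$ always refers to these charts.

### The cover

By (D) and (E) there is an algebraic biholomorphic germ $F$ sending a piece of $M$ into $S^3$, and it continues along all paths in $M$. Any two branches differ by an automorphism of the ball. There are only finitely many branches, because the components of $F$ satisfy polynomial equations over $\mathbb F$. So the monodromy group $\Lambda$ is finite. After conjugation, $\Lambda\subset U(2)$.

We obtain a connected Galois cover $\widetilde M\to M$ with group $\Lambda$, and an equivariant map $F:\widetilde M\to S^3$. Both extend over a thin inner collar $\mathcal N$ of $M$, with $F$ holomorphic inside the covering collar $\widetilde{\mathcal N}$.

By (A), the induced map $\mathcal N\to\mathbb C^2/\Lambda$ extends to $G$. The pullback of the squared norm is plurisubharmonic, nonconstant, and equal to $1$ on $M$. So we get a proper map $G\to\mathbb B^2/\Lambda$. It is finite because $G$ is Stein.

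Let $Y$ be the normalization of $G\times_{\mathbb B^2/\Lambda}\mathbb B^2$. Over the collar, $\widetilde{\mathcal N}$ maps finitely and generically injectively onto this fibre product. Hence $Y$ coincides with $\widetilde{\mathcal N}$ there. Every component of $Y$ maps onto $G$, so $Y$ is connected. We have finite maps
$$\Pi:Y\to G=Y/\Lambda,\qquad F:Y\to\mathbb B^2 .$$
The space $\overline Y=Y\cup\widetilde M$ is compact, and $\Lambda$ acts freely on $\widetilde M$.

*Siegel coordinates* at $b\in S^3$ are projective coordinates $(Z,w)$ in which $b=0$ and the ball is $\{2\operatorname{Re}w>|Z|^2\}$. We also write $Z,w$ for their pullbacks by $F$. By Hopf's lemma, $2\operatorname{Re}w-|Z|^2$ is a defining function of $\widetilde M$ near every $y\in F^{-1}(b)$. Since $\widetilde M$ contains no complex curve,
$$dw(y)\neq0,\qquad Z\not\equiv0\ \text{ on the germ of }\{w=0\}\text{ at }y.\tag{3.1}$$
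In particular, $F$ has finite fibres on $\overline Y$.

Suppose first that the Jacobian of $F$ has no zero on $\widetilde M$. Then the branch locus of $F$ is a compact analytic subset of $\mathbb B^2$, hence finite. Its complement is simply connected, so $F$ has degree one and $Y\cong\mathbb B^2$.

Until the end of Section 6 we assume instead that the Jacobian vanishes somewhere on $\widetilde M$. We pass to a generic boundary branch point. A reduction of this kind is used by Hsiao, Huang and Li [HHL] for the Cheng–Yau conjecture.

**Lemma 3.1.** *There are a point $y\in\widetilde M$, Siegel coordinates at $F(y)$, and an algebraic boundary chart $(z,w)$ centred at $y$, such that*
$$F(z,w)=(z^m+c(w),\,w),\qquad m\ge2,\qquad c(w)=aw^2+O(w^3),$$
*and one of the following holds:*

1. *$a\ne0$.*
2. *$c\equiv0$, and every element of $\Lambda$ fixing $F(y)$ fixes the line $\{Z=0\}$ pointwise.*

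*Proof.* Let $y_0\in\widetilde M$ be a zero of the Jacobian. By (3.1) we can write $F=(f(z,w),w)$ near $y_0$, with $f(z,0)\not\equiv0$. Then $w$ is nonconstant on any irreducible branch $R$ of $\{f_z=0\}$. Parametrize $R$ by $s$, with $w=s^k$.

On $R$ we have $dZ=f_w\,dw$, so $Z=O(|w|)$. The defining function restricts to $2\operatorname{Re}s^k+O(|s|^{2k})$, which changes sign on every small circle. Hence $R\setminus\{y_0\}$ meets $\widetilde M$ at points $y$ arbitrarily close to $y_0$.

Near such a point, $\{f_z=0\}$ is a smooth graph over the $w$-axis. The map $F$ sends it biholomorphically onto an algebraic curve $C=\{Z=c_0(w)\}$. The function $Z-c_0(w)$ is a unit times the $m$-th power of a defining function of $R$, for some $m\geq2$. The curve $C$ is transverse to $S^3$, because $c_0'$ is bounded and $c_0$ is small.

If $C$ is not contained in a line, then $c_0''$ is a nonzero meromorphic function of $s$. We then choose $y$ so that $F(y)$ is not an inflection point.

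If $C$ is contained in a line, each element of $\Lambda$ fixes either all of that line or at most one point of it in $\mathbb C^2$. We then choose $y$ so that $F(y)$ avoids these finitely many points.

Finally, take Siegel coordinates at $F(y)$ in which the tangent line of $C$ is $\{Z=0\}$. Write $C=\{Z=c(w)\}$, and let $z$ be an $m$-th root of $Z-c(w)$. ∎

We use $(z,w)$ also as a chart at $x_0=\Pi(y)$. In it, $G$ is given by
$$\rho=2\operatorname{Re}w-|z^m+c(w)|^2>0 .$$

## 4. The expansion at a branch point

Put
$$\nu=1/m,\qquad\zeta=z^m,\qquad\xi=\bar\zeta,\qquad\omega=\bar w,\qquad c^*(\omega)=\overline{c(\bar\omega)}.$$
Powers are principal branches. Near the origin, $\operatorname{Re}w\geq0$ on $\overline G$, and $w$ vanishes on $\overline G$ only at the origin. Fix a real cutoff $\chi$ with small support, equal to $1$ near the origin.

For $f\in\mathcal A$ and small $t\ge0$, let $f_j(t)$ be the Taylor coefficient of $z^{mj}$ in $f(z,t)$. Set $f_j=0$ for $j<0$.

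A continuous linear functional $\ell$ on $\mathcal A$ has a *representative* $\hat\ell(x)=\overline{\ell(K_x)}$, which is a holomorphic $2$-form. The representative of $\langle\cdot,\phi\rangle$ is $P\phi$. Let $g_j$ be the representative of $f\mapsto f_j(0)$, that is,
$$g_j(x)=\frac1{(mj)!}\,\partial_{\bar z'}^{mj}K(x,x')\Big|_{x'=0}.$$
For interior $x$, the kernel is smooth up to $x'=0$ by (B). Applying Lemma 2.1 in the variables $(x,\bar x')$, and then (F), we see that **each $g_j$ is algebraic** in $(z,w)$. We now compute its singularity.

### Error terms

Call $\ell$ *$s$-regular* if $\hat\ell\in C^s(\overline G)$, and *negligible* if this holds for every $s$. By (B), pairings with forms smooth on $\overline G$ are negligible. So are distributions with compact support in $\operatorname{Reg}G$.

For small $\delta>0$ let
$$\mathcal C=\{(z,w):\ |\zeta|^2\le t,\ |w-t|\le t/4\ \text{ for some }0<t<\delta\}.$$
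On $\mathcal C$ we have $\rho\gtrsim|w|$. We may differentiate $\ell(K_x)$ in $\bar x$, and then use Hermitian symmetry and (2.1). This shows that for every $s$ there is $N$ such that
$$|\ell(f)|\le C\sup_{\mathcal C}|w|^N|f|\ \text{ for all }f\in\mathcal A\quad\Longrightarrow\quad\ell\text{ is $s$-regular}.\tag{4.1}$$

### A formal operator

Let $e_\lambda(t)=t_+^{\lambda-1}/\Gamma(\lambda)$. This is an entire family of distributions, $e_0$ is the Dirac mass, and
$$e_\lambda'=e_{\lambda-1},\qquad e_\lambda*e_{\lambda'}=e_{\lambda+\lambda'},\qquad t^le_\lambda=(\lambda)_l\,e_{\lambda+l}.\tag{4.2}$$
Here $(\lambda)_l$ is the rising factorial. Fix $\theta\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$, and write $[\lambda;h]$ for the value of $e_\lambda$ on $\theta h$.

Put $\eta=\xi\omega$. For $k\ge0$ and $r\in\mathbb Z$ define
$$U_{k,r}=\eta^k\omega^{r-2-\nu},\qquad \varepsilon_{k,r}(f)=[2k+r;f_k].$$
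We say that both have *level* $r$ and *weight* $3k+2r$. Note that $\varepsilon_{j,-2j}(f)=f_j(0)$.

Cauchy's inequality gives $|f_k(t)|\le t^{-k/2}\sup_{|\zeta|^2=t}|f(z,t)|$. So by (4.1), $\varepsilon_{k,r}$ is $s$-regular once its weight is large enough.

Let $\mathcal U$ and $\mathcal E$ be the spaces of formal series in the $U_{k,r}$ and in the $\varepsilon_{k,r}$, respectively, with level bounded below. Such a series has only finitely many terms below any given weight.

For $k\in\mathbb Z$ and $\mu\in-\nu+\mathbb Z$, set
$$L_k(\omega^\mu)(f)=\frac{\Gamma(k+\nu)}{\Gamma(-\mu)}\sum_{q\ge0}\binom{-k-\nu}{q}\,[\mu+k+\nu+2;\ c^qf_{k+q}].\tag{4.3}$$
We regard this as an element of $\mathcal E$, by expanding $c(t)^q$ and using (4.2). Extend $L_k$ termwise to series in $\omega$. For $k\ge0$ set
$$T(\xi^k\omega^\mu)=\sum_{p\ge0}\binom{k+\nu-1}{p}L_{k-p}\big((-c^*)^p\omega^\mu\big).\tag{4.4}$$

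**Lemma 4.1.** *The map $T$ extends termwise to a bijection $\mathcal U\to\mathcal E$. Neither $T$ nor $T^{-1}$ lowers level or weight.*

*Proof.* In $TU_{k,r}$, take the monomials $\omega^{2p+i}$ from $(c^*)^p$ and $t^{2q+i'}$ from $c^q$, where $i,i'\ge0$. They contribute a multiple of $\varepsilon_{k-p+q,\ r+3p+i+i'}$. The level does not decrease, and the weight increases by $3p+3q+2i+2i'$.

The only term of unchanged weight is therefore
$$\frac{\Gamma(k+\nu)}{\Gamma(2+\nu-k-r)}\,\varepsilon_{k,r}.$$
Its coefficient is nonzero because $\nu\notin\mathbb Z$. Hence $T$ can be inverted by induction on the weight. ∎

**Proposition 4.2.** *Let $u_j=T^{-1}\varepsilon_{j,-2j}$, and let $u_j^{(N)}$ be the sum of its terms of weight at most $N$. For every $s$ and all large $N$,*
$$g_j-\frac1{\pi^2\nu}\,\chi\,\overline{u_j^{(N)}}\in C^s(\overline G).$$

*Proof.* For $k\geq0$ and $\operatorname{Re}\mu>0$ put
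$$J_{k,\mu}(f)=\int_G\chi f\,\xi^k\omega^\mu\,dV .$$
We continue this functional in $\mu$ and show that it has the expansion $\pi^2\nu\,T(\xi^k\omega^\mu)$.

*Step 1: reduction to an integral inside $\mathcal C$.* Let $\sigma$ be the solution near $0$ of
$$w+\sigma=(\zeta+c(w))(\xi+c^*(\sigma)).$$
It is holomorphic in $(\zeta,\xi,w)$, and $\sigma=\omega$ on $M$. For fixed $z$, the function $\tau=-\sigma$ is a holomorphic coordinate in the $w$-plane. Its inverse $w=W(\tau)$ satisfies
$$W=t+D(W,\tau),\qquad t=|\zeta|^2+\tau,$$
where
$$D(w,\tau)=\xi c(w)+\zeta c^*(-\tau)+c(w)c^*(-\tau).$$
For $\tau\ge0$ we have $W=t+O(t^{5/2})$. So the branch cut $\{\tau\ge0\}$ of $\sigma^{\mu+1}$ lies in $G\cup\{0\}$.

The function $H=\omega^{\mu+1}-\sigma^{\mu+1}$ vanishes on $M$. By Green's formula, $\int f\,\partial_{\bar w}(\chi H)\,dA(w)=0$ on each slice $z=\text{const}$, where the derivative is distributional. We also have
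$$\partial_{\bar\tau}(-\tau)^\lambda=\sin(\pi\lambda)\,(\operatorname{Re}\tau)_+^\lambda\,e_0(\operatorname{Im}\tau).$$
Using the reflection formula for $\Gamma$, we obtain
$$J_{k,\mu}(f)=\frac{\pi}{\Gamma(-\mu)}\iint\xi^ke_{\mu+2}(\tau)\,(\chi f)(z,W)\,W_\tau\,d\tau\,dA(z)-\frac1{\mu+1}\int_Gf\,\xi^kH\,\partial_{\bar w}\chi\,dV.\tag{4.5}$$

The right side continues holomorphically to $\mu\in\mathbb C\setminus\mathbb Z$. For the last term, note that $(z,\sigma)$ are smooth coordinates, so $\sigma^{\mu+1}$ continues as a distribution by integration in polar coordinates. This last term is negligible, because $H\partial_{\bar w}\chi$ is smooth up to $M$ outside a compact subset of $G$.

We define $J_{k,\mu}$ by this continuation. By (B) and analytic continuation,
$$\hat J_{k,\mu}=\chi\zeta^kw^{\bar\mu}-S(\zeta^kw^{\bar\mu}\bar\partial\chi)\equiv\chi\zeta^kw^{\bar\mu}\pmod{C^\infty(\overline G)}.\tag{4.6}$$
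In the first term of (4.5) we may replace $\chi(z,W)$ by $\theta(t)$. The difference is a distribution with compact support in $G$.

*Step 2: Lagrange expansion.* Apply Lagrange's inversion formula to a primitive of $f(z,\cdot)$, and differentiate in $\tau$. This gives
$$f(z,W)W_\tau=f(z,t)+\sum_{n\ge1}\frac1{n!}\frac d{d\tau}\Big(\partial_w^{n-1}(fD^n)\big|_{w=t}\Big).\tag{4.7}$$

To estimate the terms, fix $\tau_0\ge0$ with $t_0=|\zeta|^2+\tau_0\in(0,\delta)$. On the complex discs $|\tau-\tau_0|\le t_0/8$ and $|w-t|\le t_0/8$, we have $(z,w)\in\mathcal C$ and $D=O(t_0^{5/2})$. By Cauchy's estimates, the series converges. The $i$-th $\tau$-derivative at $\tau_0$ of its tail $n\ge n_0$ is
$$O\Big(t_0^{3n_0/2-i}\sup_{|w-t_0|\le t_0/4}|f(z,w)|\Big).$$
For fixed $\mu$, the distribution $e_{\mu+2}$ has finite order. So by (4.1), the tail contributes an $s$-regular functional when $n_0$ is large. For the same reason, in the remaining terms we may replace $c$ and $c^*$ by Taylor polynomials of high degree.

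Now integrate by parts in $\tau$. Terms containing derivatives of $\theta$ are negligible. Up to such terms, the $n$-th term of (4.7), including $n=0$, contributes
$$\frac{\pi}{\Gamma(-\mu)}\frac{(-1)^n}{n!}\iiint\xi^k\,e_{\mu+1}(\tau)\,e_{1-n}(w-\tau-|\zeta|^2)\,D(w,\tau)^n\,\theta(w)f(z,w)\,dw\,d\tau\,dA(z).\tag{4.8}$$
Here $w$ and $\tau$ are real variables.

*Step 3: evaluation.* Expand $D^n$ into the terms
$$(\xi c)^{q-i}(\zeta c^*)^{p-i}(cc^*)^i,\qquad n=p+q-i.$$
Integration over $\arg z$ selects the coefficient $f_{k-p+q}(w)$. With $x=|\zeta|^2$, the remaining radial measure is
$$\pi\nu\,x^{k+q-i+\nu-1}dx=\pi\nu\,\Gamma(k+q-i+\nu)\,e_{k+q-i+\nu}(x)\,dx .$$
A monomial $(-\tau)^l$ from $c^*(-\tau)^p$ replaces $\mu$ by $\mu+l$, because
$$\frac{(-\tau)^le_{\mu+1}(\tau)}{\Gamma(-\mu)}=\frac{e_{\mu+l+1}(\tau)}{\Gamma(-\mu-l)} .$$
By (4.2), the integrations in $x$ and $\tau$ then produce $e_{\mu+l+k-p+\nu+2}(w)$, which does not depend on $i$. The Chu–Vandermonde identity evaluates the sum over $i$:
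$$\sum_i\frac{(-1)^{p+q-i}\,\Gamma(k+\nu+q-i)}{(q-i)!\,(p-i)!\,i!}=(-1)^p\binom{k+\nu-1}p\,\Gamma(k-p+\nu)\binom{p-k-\nu}q .$$
These are exactly the coefficients in (4.3) and (4.4).

Thus, for $\mu\in-\nu+\mathbb Z$, the functional $J_{k,\mu}$ differs by an $s$-regular functional from every sufficiently long truncation of $\pi^2\nu\,T(\xi^k\omega^\mu)$.

Apply this to the finitely many monomials of $u_j^{(N)}$. All terms of $Tu_j^{(N)}-\varepsilon_{j,-2j}$ have weight greater than $N$, so each is $s$-regular when $N$ is large. Taking representatives and using (4.6) proves the proposition. ∎

## 5. The branch curve is a line

**Proposition 5.1.** *If $a\ne0$, then $g_2$ is not algebraic. Hence case 2 of Lemma 3.1 holds.*

*Proof.* Write $u_2=\sum_{r\ge-4}A_r(\eta)\,\omega^{r-2-\nu}$, with $A_r\in\mathbb C[[\eta]]$.

*Step 1: if $g_2$ is algebraic, then every $A_r$ is algebraic.* By Proposition 4.2 and Taylor's theorem, $g_2$ has an asymptotic expansion at the origin,
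$$g_2\sim w^{-6-\nu}A(z^mw,w)+B(z,w).$$
Here $A$ and $B$ are formal power series. Up to the factor $\pi^2\nu$, the series $A$ is $\sum_r A_r(\eta)w^{r+4}$ with its coefficients conjugated.

Suppose that $Q(z,w,g_2)=0$ for a nonzero polynomial $Q$. Put $w=v^m$. For $z_0\in\mathbb C$ and $v_0>0$, the point given by $(z,v)=\lambda(z_0,v_0)$ lies in $G$ for small $\lambda>0$. Expanding in $\lambda$ shows that the formal series
$$v^{-6m-1}A(z^mv^m,v^m)+B(z,v^m)$$
is a root of $Q(z,v^m,\cdot)$.

Replacing $v$ by $e^{2\pi i/m}v$ gives another root. The difference of the two roots is algebraic, and it is a nonzero constant times the first summand. So $A$ is algebraic. By (F), so is each $A_r$.

*Step 2: computation of $A_5$.* In this step, $\equiv$ means equality modulo terms of level at least $6$. Put
$$b=\omega^{-4-\nu},\qquad u'=\sum_{i=0}^2\binom{1+\nu}i\,\xi^{2-i}(c^*)^i\,b .$$
By (4.4), the coefficient of $L_{2-n}((c^*)^nb)$ in $Tu'$ is
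$$\binom{1+\nu}n\sum_{i=0}^{\min(n,2)}(-1)^{n-i}\binom ni .$$
For $n=0,1,2,3$ this equals $1,\,0,\,0,\,-\binom{1+\nu}3$, respectively. The term with index $n$ has level at least $3n-4$.

Since $c(0)=0$, formula (4.3) gives $L_2(b)=\kappa\,\varepsilon_{2,-4}$, where $\kappa=\Gamma(2+\nu)/\Gamma(4+\nu)$. Hence
$$Tu'\equiv\kappa\,\varepsilon_{2,-4}-\binom{1+\nu}3\bar a^3\,L_{-1}(\omega^{2-\nu}).\tag{5.1}$$

To cancel the last term, define
$$\beta_n=\frac{(2n+2)!}{2\,n!\,(3-\nu)_n}\qquad(n\geq0).$$
Note that $\beta_0=1$. The series $L_{n-1}(\omega^{n+2-\nu})$ starts at level $5$, and modulo higher levels we may replace $c(t)$ in it by $at^2$. We use the identities
$$e_{2n+3}=\frac{2\,t^{2n}e_3}{(2n+2)!},\qquad \frac{\Gamma(n-1+\nu)}{\Gamma(\nu-n-2)}=(\nu-2)\,n!\,(3-\nu)_n\binom{1-\nu}{n}.$$
With these, (4.3) gives
$$(-a)^n\beta_nL_{n-1}(\omega^{n+2-\nu})\equiv(\nu-2)\sum_{q\ge0}(-1)^n\binom{1-\nu}n\binom{1-\nu-n}q\,[3;(at^2)^{n+q}f_{n+q-1}].$$

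Sum over $n\ge0$. For fixed $l=n+q\ge1$, the signed binomial products add up to $\binom{1-\nu}l(1-1)^l=0$. The term $l=0$ vanishes because $f_{-1}=0$. So the sum is $\equiv0$.

For $n\geq1$, formula (4.4) gives $L_{n-1}(\omega^{n+2-\nu})\equiv T(\eta^{n-1}\omega^{3-\nu})$. Therefore
$$L_{-1}(\omega^{2-\nu})\equiv-Tu'',\qquad u''=\omega^{3-\nu}\sum_{n\ge1}(-a)^n\beta_n\,\eta^{n-1}.$$
By (5.1) and Lemma 4.1,
$$\kappa u_2\equiv u'-\binom{1+\nu}3\bar a^3u''.$$
The series $u'$ has degree two in $\xi$. It follows that
$$\kappa A_5(\eta)=(\text{a polynomial})-\binom{1+\nu}3\bar a^3\sum_{n\ge1}(-a)^n\beta_n\,\eta^{n-1}.\tag{5.2}$$
Here $\binom{1+\nu}3\neq0$, because $0<\nu<1$.

*Step 3: $A_5$ is transcendental.* A series in $\mathbb Q[[x]]$ that is algebraic over $\mathbb C(x)$ is algebraic over $\mathbb Q(x)$. By Eisenstein's theorem, only finitely many primes then divide the denominators of its coefficients. But
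$$\beta_n=\frac{m^n\,(2n+2)!}{2\,n!\,\prod_{i=3}^{n+2}(mi-1)} .$$
By Dirichlet's theorem, $m(n+2)-1$ is prime for infinitely many $n$. Since $m\ge2$, this prime is at least $2n+3$, and it does not divide $m$. So it divides the reduced denominator of $\beta_n$.

Thus $\sum\beta_nx^n$ is transcendental. If $a\neq0$, then $A_5$ is transcendental by (5.2), and $g_2$ is not algebraic by Step 1. ∎

## 6. The cover is an egg

We now know that $c\equiv0$, so $Z=z^m$ near $y$.

**Proposition 6.1.** *The fibre of $F:\overline Y\to\overline{\mathbb B^2}$ through $y$ consists of $y$ alone. The function $z$ extends holomorphically to $Y$, and $(z,w)$ maps $Y$ biholomorphically onto $\{2\operatorname{Re}w>|z|^{2m}\}$.*

*Proof.* The operator $T$ is now diagonal, so $u_j$ is a nonzero multiple of $\xi^j\omega^{-2-\nu-j}$. By Proposition 4.2, a linear combination $g$ of $g_0$ and $g_1$ satisfies
$$g-m\chi\,(1+z^m/w)\,w^{-2-\nu}\in C^\infty(\overline G).$$
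In particular, $g$ is smooth on $\overline G\setminus\{x_0\}$.

Put $\Bbbk=\mathbb C(Z,w)$ and
$$\varphi=Zw^2\,\frac{\Pi^*g}{dZ\wedge dw}.$$
This is a meromorphic function on $Y$, algebraic over $\Bbbk$. On the inner side of $\widetilde M$ near $y$,
$$\varphi=(1+Z/w)\,\Theta+h,\qquad\Theta=zw^{-\nu},\qquad\Theta^m=Z/w .$$
The function $h$ is algebraic and smooth up to the boundary. By Lemma 2.1 it is holomorphic at $y$.

By (3.1), at every point $y'$ with $F(y')=F(y)$, the function $Z/w$ has a simple pole along $\{w=0\}$. Consequently,
$$X^m-Z/w\ \text{ is irreducible over the field of meromorphic germs at }y'.\tag{6.1}$$

*Step 1: $\Theta\in\Bbbk(\varphi)$.* Take an algebraic closure $\overline\Bbbk$ containing $\Bbbk(\Theta,h)$. The extension $\Bbbk(\Theta)/\Bbbk$ is Galois. Let
$$\operatorname{tr}:\overline\Bbbk\to\Bbbk(\Theta)$$
send each element to the mean of its conjugates over $\Bbbk(\Theta)$. This map is $\Bbbk(\Theta)$-linear. It commutes with every automorphism of $\overline\Bbbk$ that preserves $\Bbbk(\Theta)$.

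In particular, every $\Bbbk$-automorphism that fixes an element $x$ also fixes $\operatorname{tr}x$. Hence $\operatorname{tr}x\in\Bbbk(x)$ for all $x$.

It follows that $h_0=\operatorname{tr}h$ lies in $\Bbbk(h)\cap\Bbbk(\Theta)$, which equals $\Bbbk$ by (6.1). Therefore
$$\operatorname{tr}\varphi=(1+Z/w)\,\Theta+h_0,\qquad h_0\in\Bbbk.\tag{6.2}$$
The left side lies in $\Bbbk(\varphi)$, so $\Theta$ does too. Thus $\Theta$ extends meromorphically to all of $Y$.

*Step 2: the fibre is a single point.* Suppose that $F(y')=F(y)$.

If $\Pi(y')\ne x_0$, then $\Pi^*g$ is algebraic and smooth up to the boundary near $y'$. By Lemma 2.1, $\varphi$ is meromorphic at $y'$. By Step 1, so is $\Theta$. This contradicts (6.1).

Hence $y'=\gamma y$ for some $\gamma\in\Lambda$, and $\gamma$ fixes $F(y)$. By Lemma 3.1, $\gamma$ fixes $\{Z=0\}$ pointwise, so $\gamma(Z,w)=(\lambda Z,w)$ with $|\lambda|=1$. The form $\Pi^*g$ is $\gamma$-invariant, and therefore $\gamma^*\varphi=\varphi$. Also $\gamma^*\Theta=\lambda'\Theta$ for a constant $\lambda'$.

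The automorphism $\gamma^*$ of $\Bbbk(\varphi)$ preserves both $\Bbbk$ and $\Bbbk(\Theta)$. Any extension of it to $\overline\Bbbk$ commutes with $\operatorname{tr}$, so it fixes the element (6.2). Comparing the coefficients of $\Theta$ gives
$$\lambda'(1+\lambda Z/w)=1+Z/w .$$
Thus $\lambda=1$, so $\gamma$ is the identity and $y'=y$.

*Step 3: conclusion.* By compactness of $\overline Y$, all preimages of a point near $F(y)$ lie near $y$. So $F$ has degree $m$.

Since $\operatorname{Re}w>0$ on $Y$, the function $z=\Theta w^\nu$ is meromorphic on $Y$. It satisfies $z^m=Z$, so it is holomorphic by normality. The map
$$(z,w):Y\to\{2\operatorname{Re}w>|z|^{2m}\}$$
is finite, and its composition with $(z,w)\mapsto(z^m,w)$ is $F$. So it has degree one and is biholomorphic. ∎

## 7. Proofs of the main results

**Proof of Theorem 3.** Suppose that $K$ is algebraic in some chart. If $F$ is unbranched along $\widetilde M$, Section 3 shows that $\Psi=F$ is a biholomorphism $Y\to E_1$, and $\Lambda$ acts unitarily.

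Otherwise Proposition 6.1 applies, and
$$\Psi=\left(\frac{1-w}{1+w},\ z\Big(\frac{\sqrt2}{1+w}\Big)^{1/m}\right)$$
is a biholomorphism $Y\to E_m$. Up to an automorphism of the ball, $F=(\Psi_1,\Psi_2^m)$.

The finite group $\Lambda$ preserves the branch disc $\{z_2=0\}$, so it fixes a point $(\alpha,0)$ of that disc. The map
$$(z_1,z_2)\mapsto\left(\frac{z_1-\alpha}{1-\bar\alpha z_1},\ z_2\Big(\frac{\sqrt{1-|\alpha|^2}}{1-\bar\alpha z_1}\Big)^{1/m}\right)$$
is an algebraic automorphism of $E_m$ that covers an automorphism of the ball. Composing with it, we may assume that $\alpha=0$. Then $\Lambda$ acts on the ball by diagonal unitary matrices, and hence it acts on $E_m$ in the same way.

In both cases it remains to show that $\Lambda$ acts freely on $\partial E_m$. The cluster set of $\Psi^{-1}$ at a point of $\partial E_m$ is connected, because $E_m$ is convex and $\overline Y$ is compact. It lies in a finite fibre of $F$, so it is a single point. This defines an equivariant map $\partial E_m\to\widetilde M$. Since $\Lambda$ acts freely on $\widetilde M$, it acts freely on $\partial E_m$. Hence $G=Y/\Lambda$ is an egg quotient.

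Conversely, let $\varpi:E_m\to G$ realize $G$ as an egg quotient. The transformation formula of [EXX1] gives
$$(\varpi,\varpi)^*K=\sum_{\gamma\in\Lambda}(\gamma,\mathrm{id})^*K_{E_m}.\tag{7.1}$$
The right side is algebraic by [DA]. So $K$ is algebraic in the chart given by any local inverse of $\varpi$. ∎

**Proof of Theorem 1.** Normalizing $V$ changes nothing near $\overline G$, so we may assume that $V$ is normal. If $\varpi$ is algebraic, then (7.1) shows that $K$ is algebraic on $V$.

Conversely, suppose that $K$ is algebraic. We first show that $M$ has finite type, as is done in [EXX2] for domains in $\mathbb C^2$.

Fix a point of $M$ and a small coordinate ball $B$ about it. Remove from $G$ a principal divisor that contains the singular points and misses $\overline B$. What remains is a Stein manifold with the same Bergman space, and it carries a bounded strictly plurisubharmonic function. The standard localization by Hörmander's estimate bounds the diagonal kernel of $G$ below, near the chosen point, by a positive multiple of that of $G\cap B$. The latter tends to infinity at the boundary, by the Ohsawa–Takegoshi theorem.

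So the leading coefficient of the equation of $K$ vanishes on $M$. As in Section 3, $M$ is real analytic. A compact real analytic subset of $\mathbb C^N$ contains no germ of a complex curve [DF]. Hence $M$ has finite type.

Theorem 3 now gives the quotient map $\varpi=\Pi\circ\Psi^{-1}$. The components of $\Psi$ are algebraic over $\mathbb F$, and the elements of $\mathbb F$ are algebraic functions on $V$. So the local inverses of $\varpi$ are algebraic, and therefore so is $\varpi$. ∎

**Proof of Corollary 2.** A nontrivial finite linear group acting freely on $\partial E_m$ contains no reflection. Its quotient is therefore singular at the image of the origin. Since $G$ is smooth, the group in Theorem 1 is trivial. ∎
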